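\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pext}{Pext}
\DeclareMathOperator{\dom}{dom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\title{A note on abelian $p$-groups determined by their socles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the separable abelian $p$-groups that can be recovered from their socle together with its height function. We show in ZFC that there are such groups which are neither direct sums of cyclic groups nor torsion-complete. This answers a question considered by Dugas and Vergohsen and by Shelah, and it refutes the opposite answer announced by Shelah under GCH. The main tool is a homological criterion: every isometry from the socle of $G$ onto the socle of another group extends to an isomorphism if and only if $\Pext(pG,G)=0$.

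We also prove that the same question, restricted to groups with a countable basic subgroup, is independent of ZFC.
\end{abstract}

\maketitle

{\let\thefootnote\relax\footnote{{AMS 2020 Subject Classification: Primary: 20K10. Secondary: 20K35, 20K40, 03E35, 03E75.}}}

\section{Introduction}

The \emph{$n$-socle} of an abelian $p$-group $G$ is the subgroup $G[p^n]$ together with the heights that its elements have in $G$. The $1$-socle is called the socle. A group is \emph{determined by its $n$-socle} if it is isomorphic to every group with an isometric $n$-socle (Definition \ref{ddet}). Separable groups are in general not determined by their socles \cite{hill63}, \cite{hill65}. Two classical families are: the direct sums of cyclic groups, which we call \emph{$\Sigma$-cyclic}, and the torsion-complete groups. This leads to the following problem.

\begin{question}\label{q}
Is every separable abelian $p$-group that is determined by its socle either $\Sigma$-cyclic or torsion-complete?
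\end{question}

Dugas and Vergohsen \cite{duve} gave a positive answer for groups of cardinality $\aleph_1$ in the constructible universe. Shelah \cite{sh87} announced a positive answer for all groups under GCH. He also announced one in ZFC for those $G$ whose density character is $\min_n|p^nG|$, which left the question open in ZFC for the remaining groups. Mekler and Shelah \cite{mesh} later studied determination by $n$-socles for \emph{very wide} groups, i.e., those with a $\Sigma$-cyclic summand of final rank $|G|$. In this paper we show that the answer to Question \ref{q} is negative in every model of ZFC.

We first characterize the groups for which the isometries themselves come from isomorphisms. The result is an analogue for $p$-groups of Maranda's theorem on lattices \cite{mar}.

\textbf{Theorem \ref{iso}.}\textit{ Let $G$ be separable and $1\leq m\leq n$. The following are equivalent.
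\begin{enumerate}
\item $p^{n-m}\Pext(p^mG,G)=0$.
\item For every group $H$ and every isometry $\sigma:G[p^n]\to H[p^n]$, there is an isomorphism $G\to H$ that agrees with $\sigma$ on $G[p^m]$.
\end{enumerate}}

In particular, a separable group without non-split pure self-extensions is determined by its socle. Torsion-free groups without non-split self-extensions, other than the obvious ones, were constructed by G\"obel and Shelah \cite{gosh}, and Eklof and Trlifaj \cite{ektr} gave a general method to produce such modules. Applying that method to pure exact sequences, we obtain our main result.

\textbf{Theorem \ref{main}.}\textit{ For every infinite cardinal $\lambda$ with $\lambda^{\aleph_1}=\lambda$, there is a separable group $G$ of cardinality $\lambda$ which is determined by its socle and is neither $\Sigma$-cyclic nor torsion-complete. Moreover, $p^nG$ has density character $\lambda$ for every $n<\omega$.}

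Hence neither of the two assertions of \cite{sh87} quoted above is correct in the generality stated.\footnote{We quote \cite{sh87} and \cite{mesh} from their published abstracts. We have not located the faulty step, and we know of no earlier counterexample. No result of these papers is used here.} Our groups are not very wide (Remark \ref{wide}), so they lie outside the setting of \cite{mesh}. Under GCH the smallest of them has cardinality $\aleph_2$, so the theorem of Dugas and Vergohsen does not extend to the next cardinal.

We then turn to groups whose density character is smaller than their cardinality. Here the answer depends on set theory.

\textbf{Theorem \ref{ind}.}\textit{ If ZFC is consistent, then it does not decide Question \ref{q} for groups with a countable basic subgroup. It is consistent that there is a counterexample of cardinality $\aleph_1$ with a countable basic subgroup.}

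There are four further sections. Section 2 collects the background. Section 3 proves the criterion for extending isometries. Section 4 constructs the examples in ZFC. Section 5 deals with countable basic subgroups.

\section{Preliminaries}

We recall the facts on abelian groups and on forcing that we need. Forcing is only used in Section 5.

\subsection{Abelian $p$-groups} We fix a prime $p$. Apart from groups of homomorphisms and extensions, \emph{group} means abelian $p$-group, and groups carry the $p$-adic topology. $G$ is \emph{separable} if $\bigcap_k p^kG=0$. A subgroup $H$ is dense in $G$ exactly when $G/H$ is divisible. A \emph{basic subgroup} is a pure dense $\Sigma$-cyclic subgroup, and every group has one. For separable $G$, we write $\Gb$ for the torsion subgroup of the $p$-adic completion of $G$. $G$ is \emph{torsion-complete} if $G=\Gb$. $\Pext(X,Y)$ is the group of pure extensions $0\to Y\to Z\to X\to 0$.

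\begin{defin}\label{ddet}
Let $n\geq 1$. An \emph{isometry} $G[p^n]\to H[p^n]$ is an isomorphism that preserves heights, these being computed in $G$ and in $H$. $G$ is \emph{determined by its $n$-socle} if $G\cong H$ whenever there is such an isometry.
\end{defin}

\begin{fact}[{\cite[\S\S 17--18, 26--30, 53, 55, 68]{fuchs}}]\label{basic}\
\begin{enumerate}
\item $H$ is pure in $G$ if and only if every element of $G/H$ has a preimage of the same order. A homomorphism that is injective and preserves heights on the socle is a pure embedding.
\item Subgroups of $\Sigma$-cyclic groups and countable separable groups are $\Sigma$-cyclic. $\Sigma$-cyclic groups are projective relative to pure exact sequences. Every infinite group $A$ fits in a pure exact sequence $0\to K\to F\to A\to 0$ with $F$ $\Sigma$-cyclic and $|F|=|A|$.
\item If $G$ is separable, then $\Gb$ is separable, $G$ is pure and dense in $\Gb$, and $\Gb$ is injective relative to pure exact sequences of $p$-groups.
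\item Pushouts and pullbacks of pure exact sequences are pure exact. A pure exact sequence induces the usual exact sequences of $\Hom$ and $\Pext$ in each variable.
\item $\Pext(X,Y)$ is a reduced $\Z_{(p)}$-module. Hence, if $p^k\Pext(X,Y)=p^{k+1}\Pext(X,Y)$, then $p^k\Pext(X,Y)=0$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{ext} Let $X$ be a group and $G$ be a separable group.
\begin{enumerate}
\item If $Y$ is pure and dense in $X$ and a homomorphism $f:X[p^n]\to\Gb$ does not decrease heights and vanishes on $Y[p^n]$, then $f=0$.
\item Every homomorphism $f:X[p^n]\to\Gb$ that does not decrease heights extends to $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Given $x\in X[p^n]$ and $k<\omega$, write $x=y+p^kx'$ with $y\in Y$. By purity $p^ny=p^{n+k}y'$ for some $y'\in Y$. Then $y-p^ky'\in Y[p^n]$ and $x-(y-p^ky')\in p^kX$, so $f(x)\in p^k\Gb$. As $\Gb$ is separable, $f(x)=0$.

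(2): Let $B=\bigoplus_i\langle b_i\rangle$ be basic in $X$ and let $l_i$ be least with $p^{l_i}b_i\in X[p^n]$. Pick $t_i\in\Gb$ with $p^{l_i}t_i=f(p^{l_i}b_i)$. The assignment $b_i\mapsto t_i$ defines a homomorphism $B\to\Gb$, which extends to $X$ by Fact \ref{basic}.(3). The extension agrees with $f$ on $B[p^n]$, and so on $X[p^n]$ by (1).
\end{proof}

\subsection{Forcing} We write CH for $2^{\aleph_0}=\aleph_1$. Stronger conditions are smaller.

\begin{fact}[{\cite[Chapter VIII]{kunen}}]\label{iter}
Assume GCH. Let $\langle\PP_\xi:\xi\leq\omega_2\rangle$ be a finite support iteration of non-trivial ccc posets of cardinality at most $\aleph_1$, and let $W_\xi$ be the extension by $\PP_\xi$.
\begin{enumerate}
\item Every $\PP_\xi$ is ccc. CH holds in $W_\xi$ for $\xi<\omega_2$, and $2^{\aleph_0}=\aleph_2$ in $W_{\omega_2}$.
\item If $\xi$ has uncountable cofinality, then every real of $W_\xi$ lies in an earlier model.
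\item Every $\omega_1$-sequence of reals of $W_{\omega_2}$ lies in an earlier model. The iteration can be built together with a bookkeeping that presents each such sequence at some stage $\xi<\omega_2$, as an element of $W_\xi$.
\end{enumerate}
\end{fact}

\section{Extending isometries}

In this section $G$ is a separable group, $D=\Gb/G$, and $\pi:\Gb\to D$ is the quotient map. We describe the groups with the same $n$-socle as $G$ by homomorphisms into $D$, and we remove these homomorphisms one layer at a time.

For $k<\omega$, let
\[N_k=\{\psi\in\Hom(G,D):\psi(G[p^k])=0\},\qquad L_k=\{\pi f: f\in\Hom(G,\Gb),\ f(G[p^k])=0\}.\]
Since $D$ is divisible, $N_k=p^k\Hom(G,D)$.

\begin{lemma}\label{pext} Let $0\leq m\leq n$.
\begin{enumerate}
\item $\Pext(p^mG,G)\cong N_m/L_m$. Hence $p^{n-m}\Pext(p^mG,G)=0$ if and only if $N_n\subseteq L_m$.
\item If $N_n\subseteq L_m$, then $N_{n+1}\subseteq L_{m+1}$.
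\item If $N_n\subseteq N_{n+1}+L_m$, then $N_n\subseteq L_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For every group $X$, the sequence
\[\Hom(X,\Gb)\to\Hom(X,D)\to\Pext(X,G)\to\Pext(X,\Gb)=0\]
is exact. Taking $X=G/G[p^m]\cong p^mG$ gives (1). For (2), we have $N_{n+1}=pN_n\subseteq pL_m\subseteq L_{m+1}$. Item (3) follows from (1) and Fact \ref{basic}.(5).
\end{proof}

\begin{defin}
Let $n\geq1$. An \emph{$n$-twin} of $G$ is a pure subgroup $H$ of $\Gb$ with $H[p^n]=G[p^n]$.
\end{defin}

\begin{lemma}\label{normal}
If $\sigma:G[p^n]\to H[p^n]$ is an isometry, then there is an isomorphism $e$ from $H$ onto an $n$-twin of $G$ such that $e\sigma$ is the identity of $G[p^n]$.
\end{lemma}
\begin{proof}
Extend $\sigma^{-1}$ to $e:H\to\Gb$ by Lemma \ref{ext}. It is a pure embedding by Fact \ref{basic}.(1), and $e(H)[p^n]=e(H[p^n])=G[p^n]$.
\end{proof}

Let $H$ be an $n$-twin of $G$ and $y\in G[p^{n+1}]$. As $py\in H$ and $H$ is pure, there is $y'\in H$ with $py'=py$. This element is unique modulo $H[p]=G[p]$. Therefore $\varphi_H(y)=\pi(y')$ defines a homomorphism
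\[\varphi_H:G[p^{n+1}]\to D,\]
and $\varphi_H$ vanishes on $G[p^n]$.

\begin{lemma}\label{test}
Let $H$ be an $n$-twin of $G$, $y\in G[p^{n+1}]$ and $z\in y+\Gb[p^n]$. Then $z\in H$ if and only if $\pi(z)=\varphi_H(y)$.
\end{lemma}
\begin{proof}
With $y'$ as above, $z-y'\in\Gb[p^n]$. Since $H[p^n]=G[p^n]$, this element lies in $H$ if and only if it lies in $G$.
\end{proof}

\begin{lemma}\label{twist}
Let $B$ be a basic subgroup of $G$ and $n\geq 1$. If $\psi\in N_n$ vanishes on $B$, then there is an $n$-twin $H$ of $G$ such that $\varphi_H=\psi\rest G[p^{n+1}]$.
\end{lemma}
\begin{proof}
The kernel $G/B$ of the map $\Gb/B\to D$ is divisible, so this map has a section $s$. The homomorphism $G\to\Gb/B$ given by $g\mapsto(g+B)+s\psi(g)$ has kernel $B$. Write its image as $H/B$. Then $H/B\cong G/B$ is divisible, so it is pure in $\Gb/B$. Since $B$ is pure in $\Gb$, so is $H$.

We have $G[p^n]\subseteq H$ because $\psi\in N_n$. If $z\in H[p^n]$, then by the purity of $B$ the coset $z+B$ is the image of some $g\in G[p^n]$, so $z\in g+B\subseteq G$. Thus $H$ is an $n$-twin.

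Finally, let $y\in G[p^{n+1}]$. As $p\psi(y)=0$ and $B$ is pure, $s\psi(y)=w+B$ for some $w\in\Gb[p]$. Then $y+w\in H$, so $\varphi_H(y)=\pi(w)=\psi(y)$.
\end{proof}

\begin{theorem}\label{iso}
Let $G$ be separable and $1\leq m\leq n$. The following are equivalent.
\begin{enumerate}
\item $p^{n-m}\Pext(p^mG,G)=0$.
\item For every group $H$ and every isometry $\sigma:G[p^n]\to H[p^n]$, there is an isomorphism $G\to H$ that agrees with $\sigma$ on $G[p^m]$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$: By Lemma \ref{normal}, we may assume that $H$ is an $n$-twin and $\sigma$ is the identity. We build automorphisms $\theta_k$ of $\Gb$ for $k\geq n$, starting with the identity $\theta_n$, such that:
\begin{enumerate}
\item[(i)] $G_k=\theta_k(G)$ satisfies $G_k[p^k]=H[p^k]$;
\item[(ii)] $\theta_{k+1}$ agrees with $\theta_k$ on $\Gb[p^{m+k-n}]$.
\end{enumerate}

Assume $\theta_k$ is given and let $j=m+k-n\geq1$. By Lemma \ref{pext} we have $N_k\subseteq L_j$. As $\theta_k$ is an automorphism of $\Gb$, this inclusion and the previous lemmas also hold for $G_k$ in place of $G$. Write $\pi_k:\Gb\to\Gb/G_k$ for the quotient map. $H$ is a $k$-twin of $G_k$, and $\varphi_H:G_k[p^{k+1}]\to\Gb/G_k$ extends to $G_k$ because its target is divisible. Hence there is $f:G_k\to\Gb$ such that $f(G_k[p^j])=0$ and $\pi_kf$ extends $\varphi_H$.

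Extend $f$ to an endomorphism of $\Gb$. It vanishes on $\Gb[p^j]$ by Lemma \ref{ext}.(1). In particular it vanishes on the socle, so $f(\Gb[p^{l+1}])\subseteq\Gb[p^l]$ for every $l$. Thus $f$ is locally nilpotent and $1+f$ is an automorphism. Let $\theta_{k+1}=(1+f)\theta_k$. Condition (ii) holds.

If $y\in G_k[p^{k+1}]$, then $f(y)\in\Gb[p^k]$ and $\pi_k(y+f(y))=\varphi_H(y)$. So $y+f(y)\in H$ by Lemma \ref{test}. This shows that $G_{k+1}[p^{k+1}]\subseteq H$. Also $G_{k+1}[p]=G_k[p]=H[p]$.

We check that $H[p^i]\subseteq G_{k+1}$ by induction on $i\leq k+1$. If $z\in H[p^i]$ and $i\geq1$, then $pz\in G_{k+1}$, so by purity $pz=py$ for some $y\in G_{k+1}[p^i]\subseteq H$. Then $z-y\in H[p]\subseteq G_{k+1}$, and $z\in G_{k+1}$. Hence (i) holds for $k+1$.

By (ii), the sequence $(\theta_k)$ is eventually constant on each $\Gb[p^l]$. Its limit $\theta$ is an automorphism of $\Gb$ that fixes $\Gb[p^m]$ pointwise. By (i), $\theta(G[p^l])=H[p^l]$ for every $l$, so $\theta(G)=H$.

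$(2)\Rightarrow(1)$: By Lemma \ref{pext}, it suffices to show that $N_n\subseteq N_{n+1}+L_m$. Let $\psi=p^n\psi_0\in N_n$ and let $B$ be basic in $G$. By Fact \ref{basic}, $\psi_0\rest B$ lifts to a map $B\to\Gb$, and this map extends to $g:G\to\Gb$. Since $p^n\pi g\in N_n\cap L_m$, we may replace $\psi$ by $\psi-p^n\pi g$ and assume that $\psi(B)=0$.

Let $H$ be the $n$-twin given by Lemma \ref{twist}. By (2), there is an isomorphism $\theta:G\to H$ that fixes $G[p^m]$ pointwise. Define $f:G\to\Gb$ by $f(y)=\theta(y)-y$, so that $\pi f\in L_m$. If $y\in G[p^{n+1}]$, then $f(y)\in\Gb[p^n]$ because $m\geq1$. Lemma \ref{test} now gives $\pi f(y)=\pi\theta(y)=\psi(y)$. Therefore $\psi-\pi f\in N_{n+1}$.
\end{proof}

\begin{cor}\label{det} Let $G$ be separable.
\begin{enumerate}
\item Every isometry from $G[p]$ onto the socle of another group extends to an isomorphism if and only if $\Pext(pG,G)=0$.
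\item If $p^{n-1}\Pext(G,G)=0$, then $G$ is determined by its $n$-socle. In particular, if $\Pext(G,G)=0$, then $G$ is determined by its socle.
\end{enumerate}
\end{cor}
\begin{proof}
(1) is the case $m=n=1$. The hypothesis of (2) says that $N_{n-1}\subseteq L_0$. Then $N_n\subseteq L_1$, and Theorem \ref{iso} applies with $m=1$.
\end{proof}

\begin{remark}
The two classical families are the cases where $\Pext(G,-)$ or $\Pext(-,G)$ vanishes on all groups. The corollary also covers the separable $p^{\omega+n-1}$-projective groups, for which $p^{n-1}\Pext(G,-)=0$. For these groups compare the isomorphism theorem of Fuchs \cite{fu76}.
\end{remark}

\section{Groups without pure self-extensions}

The next construction is the one of \cite{ektr}, carried out for pure exact sequences, and the vanishing of $\Pext(G,G)$ is the pure form of Eklof's lemma \cite{ek}. We include the arguments, as we also need to control separability and completeness.

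\begin{lemma}\label{split}
Let $A$ be an unbounded separable group and $\lambda$ be an infinite cardinal with $\lambda^{|A|}=\lambda$. There is a separable group $G$ of cardinality $\lambda$ such that:
\begin{enumerate}
\item $G$ has a pure subgroup isomorphic to $A^{(\lambda)}$.
\item $\Pext(A,G)=0$ and $\Pext(G,G)=0$.
\item $G$ is not torsion-complete.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa=|A|$, so $\kappa^+\leq\lambda$. Fix a pure exact sequence $0\to K\to F\to A\to0$ with $F$ $\Sigma$-cyclic of cardinality $\kappa$. We build a continuous chain $\{G_\alpha:\alpha\leq\kappa^+\}$ of groups of cardinality at most $\lambda$ with $G_0=0$. Given $G_\alpha$, list $\Hom(K,G_\alpha)$ as $\{h_i:i<\lambda\}$, allowing repetitions. Let $G_{\alpha+1}$ be the pushout of $K^{(\lambda)}\to F^{(\lambda)}$ along $(h_i):K^{(\lambda)}\to G_\alpha$. Then $G_\alpha$ is pure in $G_{\alpha+1}$, we have $G_{\alpha+1}/G_\alpha\cong A^{(\lambda)}$, and every $h_i$ extends to a map $F\to G_{\alpha+1}$.

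Let $G=G_{\kappa^+}$. Every $G_\alpha$ is pure in $G$, so $|G|=\lambda$ and $G_1$ witnesses (1).

Each $G/G_\alpha$ is separable, and in particular $G$ is. Indeed, if $x\notin G_\alpha$, then $x\in G_{\beta+1}\setminus G_\beta$ for some $\beta\geq\alpha$. As $G_{\beta+1}/G_\beta$ is separable and pure in $G/G_\beta$, the coset $x+G_\beta$ has finite height. Hence so does $x+G_\alpha$.

(2): Every map $K\to G$ has its image in some $G_\alpha$ with $\alpha<\kappa^+$, so it extends to $F$. As $\Pext(F,G)=0$, it follows that $\Pext(A,G)=0$. Hence $\Pext(A^{(\lambda)},G)=0$.

Now let $q:X\to G$ be a pure epimorphism with kernel isomorphic to $G$. We build an increasing continuous chain of homomorphisms $s_\alpha:G_\alpha\to X$ such that $qs_\alpha$ is the identity of $G_\alpha$. Given $s_\alpha$, consider the epimorphism
\[q^{-1}(G_{\alpha+1})/s_\alpha(G_\alpha)\longrightarrow G_{\alpha+1}/G_\alpha .\]
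Its kernel is isomorphic to $G$. It is pure, since an element of $G_{\alpha+1}/G_\alpha$ lifts with the same order first to $G_{\alpha+1}$ and then to $X$. So its kernel has a complement $Y/s_\alpha(G_\alpha)$. Then $q$ maps $Y$ isomorphically onto $G_{\alpha+1}$, and we let $s_{\alpha+1}$ be the inverse. The map $s_{\kappa^+}$ splits $q$. Therefore $\Pext(G,G)=0$.

(3): We choose integers $0=k_0<k_1<\cdots$ and elements $x_n\in G_{n+1}[p]$ such that
\[x_n\in p^{k_n}G\quad\text{and}\quad x_n\notin G_n+p^{k_{n+1}}G.\]
Given $k_n$, lift an element of order $p^{k_n+1}$ of $G_{n+1}/G_n$ to an element of the same order, and let $x_n$ be $p^{k_n}$ times this lift. Then $k_{n+1}$ exists because $G/G_n$ is separable.

Suppose that $G$ is torsion-complete. Then $x=\sum_nx_n$ belongs to $G$. Since $G/G_\omega$ is separable, $x\in G_\omega$, so $x\in G_n$ for some $n$. But then $x_n=x-\sum_{i<n}x_i-\sum_{i>n}x_i\in G_n+p^{k_{n+1}}G$, a contradiction.
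\end{proof}

\begin{theorem}\label{main}
For every infinite cardinal $\lambda$ with $\lambda^{\aleph_1}=\lambda$, there is a separable group $G$ of cardinality $\lambda$ which is determined by its socle and is neither $\Sigma$-cyclic nor torsion-complete. Moreover, $p^nG$ has density character $\lambda$ for every $n<\omega$.
\end{theorem}
\begin{proof}
Let $B=\bigoplus_{n\geq1}\Z(p^n)$. The group $\overline B/B$ is divisible of rank $2^{\aleph_0}$. Let $A/B$ be a divisible subgroup of rank $\aleph_1$. Then $A$ is separable of cardinality $\aleph_1$ and has $B$ as a basic subgroup. It is not $\Sigma$-cyclic, since a countable subgroup of an uncountable $\Sigma$-cyclic group lies in a countable summand and so is not dense.

Let $G$ be given by Lemma \ref{split}. It is not torsion-complete. It is not $\Sigma$-cyclic because it contains $A$. It is determined by its socle by Corollary \ref{det}. Finally, $B^{(\lambda)}$ is pure in $G$, so $|p^nG/p^{n+1}G|=\lambda$ for every $n$. This gives the last assertion.
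\end{proof}

The same argument, applied to the direct sum of $A$ and a given group, shows that such examples are plentiful.

\begin{cor}
Every separable group is a pure subgroup of a separable group which is determined by its socle and is neither $\Sigma$-cyclic nor torsion-complete.
\end{cor}

\begin{remark}\label{wide}
The group $G$ of Theorem \ref{main} has no $\Sigma$-cyclic summand of uncountable final rank, so it is not very wide. Otherwise it has a summand $C=\bigoplus_{\alpha<\omega_1}C_\alpha$ with each $C_\alpha$ countable and unbounded, and $\Pext(A,C)=0$. Let $\psi:A\to\overline C/C$ vanish on $B$ and embed the $\alpha$-th summand of $A/B\cong\Z(p^\infty)^{(\omega_1)}$ in $\overline{C_\alpha}/C_\alpha$. Then $\psi$ lifts to $f:A\to\overline C$, and $f(B)$ is a countable subgroup of $C$. So for some $\alpha$ the projection of $f$ to $\overline{C_\alpha}$ vanishes on $B$, and hence on $A$. This contradicts the choice of $\psi$.
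\end{remark}

Theorem \ref{iso} characterizes when \emph{given} isometries extend. We do not know if mere determination by the socle is equivalent to this.

\begin{question}
Assume that $G$ is separable and determined by its socle. Is $\Pext(pG,G)=0$?
\end{question}

\section{Groups with a countable basic subgroup}

In this section we prove Theorem \ref{ind}. One direction is a standard counting argument.

\begin{prop}\label{count}
Assume $2^{\aleph_0}<2^{\aleph_1}$. If a separable group $G$ with a countable basic subgroup is determined by its socle, then it is $\Sigma$-cyclic or torsion-complete.
\end{prop}
\begin{proof}
Suppose it is neither, and let $B$ be a countable basic subgroup. Then $G/B\cong\Z(p^\infty)^{(I)}$ with $I$ uncountable, and $D=\Gb/G\neq0$. Fix a map $\Z(p^\infty)\to D$ with kernel of order $p$. For $J\subseteq I$, let $\psi_J:G\to G/B\to D$ be given by this map on the coordinates in $J$ and by zero on the others. The maps $\psi_J$ lie in $N_1$ and have distinct restrictions to $G[p^2]$. By Lemma \ref{twist}, $G$ has at least $2^{\aleph_1}$ many $1$-twins. Each of them is isomorphic to $G$, so it is the image of a map $G\to\Gb$. There are at most $2^{\aleph_0}$ such maps, as they are determined on $B$. This is a contradiction.
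\end{proof}

For the other direction, we force a group of cardinality $\aleph_1$ with $\Pext(G,G)=0$. We use finite partial maps whose values are chosen to be generic over countable models. This idea comes from Baumgartner \cite{baum} and from Shelah's oracle forcing \cite{sh80}. Our argument does not rely on their results.

\subsection{Linear algebra on the socle} Let $B=\bigoplus_{i<\omega}\Z(p^{i+1})$. We identify $\overline B[p]$ with the compact space $V=\mathbb F_p^{\,\omega}$. The height of $u\in V$ is then $v(u)=\min\{i:u(i)\neq0\}$, with $v(0)=\infty$. Let $V_k=\{u:v(u)\geq k\}$, let $e_i$ be the unit vectors, and let $E=B[p]$ be their span.

Fix a subspace $S$ of $V$ with a basis $X=\{e_i:i<\omega\}\cup\{x_\alpha:\alpha<\omega_1\}$, listed without repetitions.

\begin{defin}
A function $q$ from a finite subset of $X$ to $V$ is \emph{admissible} if its linear extension, also denoted by $q$, satisfies $v(q(u))\geq v(u)$ on the span of $\dom q$. A \emph{simple extension} of $q$ is an admissible $q'\supseteq q$ such that $q'\setminus q\subseteq\{e_i:i<\omega\}\times E$. For admissible $q$ and $x\in X\setminus\dom q$, let
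\[\Omega(q,x)=\{w\in V:q\cup\{(x,w)\}\text{ is admissible}\}.\]
\end{defin}

Note that $q$ has only countably many simple extensions.

\begin{lemma}\label{step} Let $q$ be admissible and $x\in X\setminus\dom q$.
\begin{enumerate}
\item $\Omega(q,x)$ is a coset of $V_l$, where $l$ is the maximum of $v(x-u)$ for $u$ in the span of $\dom q$.
\item If $x=x_\alpha$, $w\in\Omega(q,x)$ and $k<\omega$, then $q$ has a simple extension $q'$ with $\Omega(q',x)\subseteq w+V_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): The span $U$ of $\dom q$ is finite and $x\notin U$, so $l$ is finite and is attained at some $u\in U$. Clearly $\Omega(q,x)\subseteq q(u)+V_l$. Conversely, let $w\in q(u)+V_l$. For $c\neq0$ and $u'\in U$, the maximality of $l$ gives $v(c(x-u)+u')=\min\{l,v(u')\}$. The image $c(w-q(u))+q(u')$ has at least this value.

(2): As $E$ is dense, (1) allows us to extend $q\cup\{(x,w)\}$, with new values in $E$, to an admissible function whose domain contains $e_0,\dots,e_{k-1}$. Remove $(x,w)$ and call the result $q'$. Then $w\in\Omega(q',x)$, and by (1) this set is a coset of $V_l$ with $l\geq k$.
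\end{proof}

\begin{defin}
A \emph{table} over an admissible $q_0$ is a function $\rho$ that assigns an admissible $\rho(q)\supseteq q$ to each simple extension $q$ of $q_0$. We say that $x_\alpha$ is \emph{new} for $\rho$ if it is not in the domain of any value of $\rho$.

A function $t$ from a finite set of new elements to $V$ is \emph{good} for $\rho$ if the following holds. For every simple extension $q$ of $q_0$ with $q\cup t$ admissible, there is a simple extension $q'$ of $q$ with $\rho(q')\cup t$ admissible.
\end{defin}

The empty function is good for every table.

\begin{lemma}\label{good}
Let $t$ be good for $\rho$, and let $x=x_\alpha\notin\dom t$ be new for $\rho$. Then the set of $w\in V$ such that $t\cup\{(x,w)\}$ is not good for $\rho$ is meager.
\end{lemma}
\begin{proof}
For each simple extension $q$ of $q_0$ with $q\cup t$ admissible, let
\[O_q=\bigl(V\setminus\Omega(q\cup t,x)\bigr)\cup\bigcup_{q'}\Omega(\rho(q')\cup t,x),\]
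where $q'$ ranges over the simple extensions of $q$ with $\rho(q')\cup t$ admissible. If $w$ lies in all of these countably many sets, then $t\cup\{(x,w)\}$ is good. Each $O_q$ is open by Lemma \ref{step}.(1), so it remains to show that it is dense.

Let $w\in\Omega(q\cup t,x)$ and $k<\omega$. By Lemma \ref{step}.(2), there is a simple extension $q_1$ of $q$ such that $q_1\cup t$ is admissible and $\Omega(q_1\cup t,x)\subseteq w+V_k$. Since $t$ is good, $q_1$ has a simple extension $q'$ with $\rho(q')\cup t$ admissible. Then $\Omega(\rho(q')\cup t,x)$ is a non-empty subset of $O_q\cap(w+V_k)$.
\end{proof}

\subsection{The forcing} Call a sequence $\langle g_\delta:\delta<\omega_1\rangle$ in $V$ \emph{almost Luzin} if $\{\delta:g_\delta\in M\}$ is non-stationary for every meager $M\subseteq V$. It is enough to check this for closed nowhere dense $M$. Under CH such a sequence exists: list the meager $F_\sigma$ sets in type $\omega_1$ and pick $g_\delta$ outside the first $\delta$ of them.

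\begin{lemma}\label{one}
Assume CH. Let $\langle g_\delta:\delta<\omega_1\rangle$ be an almost Luzin sequence of elements of $S$, and let $z_\alpha\in V$ for $\alpha<\omega_1$. There is a ccc poset $\Q$ of cardinality $\aleph_1$ which forces the following.
\begin{enumerate}
\item There is a linear map $f:S\to V$ such that $v(f(u))\geq v(u)$ for every $u\in S$, $f(E)\subseteq E$, and $f(x_\alpha)\in z_\alpha+S$ for every $\alpha$.
\item $\langle g_\delta:\delta<\omega_1\rangle$ is almost Luzin.
\end{enumerate}
\end{lemma}
\begin{proof}
List the hereditarily countable sets as $\{r_\alpha:\alpha<\omega_1\}$ and fix a large regular cardinal $\chi$. We choose, by recursion on $\alpha<\omega_1$, an increasing sequence of countable $\mathcal M_\alpha\prec H(\chi)$ and elements $y_\alpha\in z_\alpha+S$ such that:
\begin{enumerate}
\item[(i)] $\mathcal M_\alpha$ contains $x_\beta,g_\beta,r_\beta$ for $\beta\leq\alpha$, and $y_\beta$ for $\beta<\alpha$;
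\item[(ii)] $y_\alpha+E$ is disjoint from every meager subset of $V$ that belongs to $\mathcal M_\alpha$.
\end{enumerate}
For (ii), let $M$ be the union of those meager sets. As $M+E-z_\alpha$ is meager, some $g_\gamma$ lies outside it. Let $y_\alpha=z_\alpha+g_\gamma$.

Let $\Q$ be the set of admissible $q$ such that $q(e_i)\in E$ and $q(x_\alpha)\in y_\alpha+E$ whenever these are defined, ordered by reverse inclusion. By Lemma \ref{step}.(1), the conditions defined at a given element of $X$ are dense. Hence the union of a generic filter extends to a linear map as in (1).

Let $X_\delta=\{e_i:i<\omega\}\cup\{x_\alpha:\alpha<\delta\}$ and $\Q_\delta=\{q\in\Q:\dom q\subseteq X_\delta\}$. The sets $\Q_\delta$ are countable, they are closed under simple extensions, and they form a continuous chain.

\underline{Claim:} Let $q\in\Q$ and $\delta<\omega_1$. If $\rho\in\mathcal M_\delta$ is a table over $q_0=q\rest X_\delta$ with values in $\Q_\delta$, then $q$ is compatible with a value of $\rho$.

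Write $q\setminus q_0=\{(x_{\alpha_1},w_1),\dots,(x_{\alpha_k},w_k)\}$ with $\delta\leq\alpha_1<\dots<\alpha_k$, and let $t_j$ consist of the first $j$ pairs. We show by induction that $t_j$ is good for $\rho$. If $t_{j-1}$ is good, then the meager set given by Lemma \ref{good} is definable from $\rho$, $t_{j-1}$ and $x_{\alpha_j}$. It belongs to $\mathcal M_{\alpha_j}$ by (i), so it does not contain $w_j$ by (ii). Thus $t_j$ is good.

Since $q_0\cup t_k=q$ is admissible, some $\rho(q')\cup t_k$ is admissible. This is a condition extending both $\rho(q')$ and $q$, which proves the claim.

\underline{$\Q$ is ccc:} Let $\mathcal A$ be a maximal antichain. For each $q_0\in\Q$, choose a table $\rho_{q_0}$ over $q_0$ whose values are conditions that extend members of $\mathcal A$. Tables are hereditarily countable. So there is a $\delta$ such that, for every $q_0\in\Q_\delta$, the table $\rho_{q_0}$ belongs to $\mathcal M_\delta$ and has values in $\Q_\delta$. By the claim, every member of $\mathcal A$ is compatible with a value of one of these countably many tables. Each value is compatible with only one member of $\mathcal A$, so $\mathcal A$ is countable.

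\underline{Proof of (2):} Let $\dot O$ be a name for a dense open subset of $V$. For $s\in\mathbb F_p^{<\omega}$, let $[s]$ be the corresponding basic open set. For each $q\in\Q$ and each $s$, choose $q_s\leq q$ and $s_q\supseteq s$ such that $q_s\Vdash[s_q]\subseteq\dot O$. The set $U_q=\bigcup_s[s_q]$ is dense and open, so it contains $g_\delta$ for a club of $\delta$.

By a diagonal intersection and a closure argument, there is a club $C$ such that for every $\delta\in C$ and $q_0\in\Q_\delta$:
\begin{itemize}
\item $g_\delta\in U_{q_0}$, and $(q_0)_s\in\Q_\delta$ for every $s$;
\item the function $(q,s)\mapsto(q_s,s_q)$, restricted to the simple extensions $q$ of $q_0$, belongs to $\mathcal M_\delta$.
\end{itemize}
Fix such $\delta$ and $q_0$. For a simple extension $q$ of $q_0$, let $\rho(q)=q_s$, where $s$ is the first sequence, in a fixed definable enumeration, with $g_\delta\in[s_q]$. Since $g_\delta\in\mathcal M_\delta$, the table $\rho$ belongs to $\mathcal M_\delta$. Its values lie in $\Q_\delta$ and force $g_\delta\in\dot O$.

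By the claim, every condition is compatible with one that forces $g_\delta\in\dot O$. Hence $\Q$ forces that $g_\delta\in\dot O$ for every $\delta\in C$.
\end{proof}

\begin{lemma}\label{model}
If ZFC is consistent, then it is consistent that $2^{\aleph_0}=\aleph_2$ and there is a separable group $G$ of cardinality $\aleph_1$ with a countable basic subgroup such that $\Pext(G,G)=0$.
\end{lemma}
\begin{proof}
Start with a model of GCH and an almost Luzin sequence $\langle g_\delta:\delta<\omega_1\rangle$. Let $S$ be the span of $E$ and the $g_\delta$. It is uncountable, so it has a basis $X$ as above. These objects stay fixed, while $V$ is reinterpreted in each extension. Build an iteration as in Fact \ref{iter}, where at stage $\xi$ we force with the poset of Lemma \ref{one} for the sequence $\langle z_\alpha:\alpha<\omega_1\rangle$ presented by the bookkeeping.

For this to make sense, $\langle g_\delta\rangle$ must be almost Luzin in $W_\xi$ for every $\xi<\omega_2$. We prove this by induction. Successor stages follow from Lemma \ref{one}.(2), and limit stages of uncountable cofinality follow from Fact \ref{iter}.(2).

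Let $\xi=\sup_n\xi_n$ with $\xi_n<\xi$, and let $\Gamma\subseteq\PP_\xi$ be generic. Suppose that in $W_\xi$ a nowhere dense set $M$, with name $\dot M$, contains $g_\delta$ for stationarily many $\delta$. Let
\[Z_n=\{\delta:\text{some condition in }\Gamma\cap\PP_{\xi_n}\text{ forces }g_\delta\in\dot M\}\in W_{\xi_n}.\]
As supports are finite, $\bigcup_nZ_n=\{\delta:g_\delta\in M\}$. So some $Z_n$ is stationary in $W_\xi$, and hence in $W_{\xi_n}$. The set $\{g_\delta:\delta\in Z_n\}$ is contained in $M$, so it is nowhere dense, and this is absolute to $W_{\xi_n}$. This contradicts the induction hypothesis.

From now on we work in $W_{\omega_2}$. Let $G/B$ be a divisible subgroup of $\overline B/B$ with socle $(S+B)/B$. Then $G$ is pure in $\overline B=\Gb$, it has $B$ as a basic subgroup, $G[p]=S$, and $|G|=\aleph_1$. We use the notation of Section 3. By Lemma \ref{pext}, it suffices to show that $N_0\subseteq N_1+L_0$.

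Let $\psi:G\to D$. By purity, $\psi(S)\subseteq D[p]=\pi(V)$. Since $V=E+V_i$, we can pick $w_i\in V_i$ with $\pi(w_i)=\psi(e_i)$. The linear map $f_0(u)=\sum_iu(i)w_i$ does not decrease $v$, and $\psi-\pi f_0$ vanishes on $E$. Pick $z_\alpha\in V$ with $\pi(z_\alpha)=\psi(x_\alpha)-\pi f_0(x_\alpha)$.

The sequence $\langle z_\alpha\rangle$ was treated at some stage. Let $f:S\to V$ be the map added there. Then $f_0+f$ does not decrease heights on $S$, and $\pi(f_0+f)=\psi\rest S$. By Lemma \ref{ext}, $f_0+f$ extends from $S$ to some $h:G\to\Gb$. Then $\psi-\pi h\in N_1$, as required.
\end{proof}

\begin{theorem}\label{ind}
If ZFC is consistent, then it does not decide Question \ref{q} for groups with a countable basic subgroup. It is consistent that there is a counterexample of cardinality $\aleph_1$ with a countable basic subgroup.
\end{theorem}
\begin{proof}
Under CH the answer is positive by Proposition \ref{count}. The group $G$ of Lemma \ref{model} is determined by its socle by Corollary \ref{det}. It is not $\Sigma$-cyclic, as it is uncountable and has a countable dense subgroup. It is not torsion-complete, as $|G|=\aleph_1<2^{\aleph_0}=|\Gb|$.
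\end{proof}

\end{document}
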